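\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CB}{C_{\mathrm{BHS}}}
\newcommand{\CS}{C_{\mathrm{SHS}}}
\newcommand{\CD}{C_{\mathrm{DHS}}}

\title{Helper Selection Under Node Unavailability: A Complete Indifference Criterion and the Unbounded Cost of Stationary Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a network of $n$ storage nodes in which any $k$ nodes must recover a file of size $\mathcal M$, and a failed node is repaired from $d$ helpers while up to $r$ other nodes are unavailable. Ahmad and Wang gave partial conditions under which choosing the helpers improves on blind selection. They also found two five-node examples in which dynamic helper selection beats every stationary rule.

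This work determines, for every $(n,k,d,r)$, whether helper selection can improve on blind selection. For each fixed $d\geq2$ and all $n,k,r$, it then finds the best dynamic and the best stationary file sizes up to logarithmic factors. Their largest ratio is $r^{1/(d-1)+o(1)}$, so the loss from stationary repair is unbounded. Finally, for $k=n-o(n)$ and $\log n\ll r\ll n$, the minimum storage and the minimum repair-bandwidth are shown to be asymptotically $\frac{d+2}{d-1}\frac{\mathcal M}{n}$ and $\frac{2d+1}{d-1}\frac{\mathcal M}{n}$, respectively.
\end{abstract}

\section{Introduction}

\begin{table*}[t]
\caption{The results of \cite{AW} and the results of this work.}
\label{tab:compare}
\centering
\begin{tabular}{|p{4.2cm}||p{5.8cm}|p{5.8cm}|}
\hline
Question & Ahmad and Wang \cite{AW} & This work\\
\hline\hline
When does selection beat BHS? & Tight for $r=0$ and for $r=1$, $d\leq2$ & Tight for all $(n,k,d,r)$\\ \hline
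When does only DHS beat BHS? & $(5,3,2,1)$ and $(5,4,2,1)$ & Examples for every $r\geq1$, and for every pair $k\geq3$, $d\geq2$\\ \hline
Gain of DHS over SHS & Up to $4/3$ in the two examples & Largest gain is $r^{1/(d-1)+o(1)}$\\ \hline
Optimal file size for $r>0$, when selection is useful & Exact in the two examples & Up to logarithmic factors for all $n,k,r$; sharp constants at both ends of the tradeoff when $k=n-o(n)$ and $\log n\ll r\ll n$\\ \hline
\end{tabular}
\end{table*}

Repairing one node of an MDS-coded storage network in the traditional way requires downloading the whole file. Regenerating codes \cite{Dimakis} lower this traffic by taking only part of the data of each helper, and by letting the newcomer store something different from what was lost. Locally repairable codes \cite{Gopalan} instead lower the number of helpers. Locally repairable regenerating codes \cite{AW0,Hollmann} pursue both goals, and their performance depends on which helpers are contacted.

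A preferred helper may be unavailable when it is needed. Ahmad and Wang \cite{AW} modeled this by allowing $r$ unavailable nodes during each repair, and compared blind, stationary, and dynamic helper selection (BHS, SHS, and DHS). They proved that SHS is suboptimal for two parameter values. They also gave a sufficient condition and a different necessary condition for BHS to be optimal. This left open the parameters between the two conditions, and the question of how much a stationary rule can lose.

This work makes three contributions; see also Table~\ref{tab:compare}.

{\bf Contribution~1:} We give a necessary and sufficient condition for BHS to be optimal, valid for all $(n,k,d,r)$.

{\bf Contribution~2:} For fixed $d\geq2$, we determine the optimal DHS and SHS file sizes for all $n,k,r$ and along the whole tradeoff curve, up to logarithmic factors. The same function governs both. It is evaluated at $r+1$ for SHS and at $n/(n-r)$ for DHS. In particular, DHS keeps a constant rate when half of the network is unavailable, whereas the rate of every SHS scheme tends to zero as $r$ grows.

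{\bf Contribution~3:} For $k=n-o(n)$ and $\log n\ll r\ll n$, we find the minimum storage and the minimum bandwidth over all schemes, including the leading constants.

{\bf Summary:} All of our dynamic schemes rest on one idea. A newcomer need not take over the role of the node that it replaces. It may take any vacant role that the available nodes are able to support.

Section~\ref{sec:problem} gives the model and reviews earlier work, and Section~\ref{sec:ifg} sets up the graph-based tools. The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:indiff} to~\ref{sec:extreme}. Section~\ref{sec:conclusion} lists the questions that remain.

\section{Problem Statement}\label{sec:problem}

\subsection{The Network Parameters}

We use the functional-repair model of \cite{AW}.

{\bf Parameters $n$ and $k$:} The nodes are indexed by $[n]=\{1,\dots,n\}$. At all times, any $k$ of them must determine the file.

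{\bf Parameters $d$ and $r$:} At each time one node $F$ fails, and a set $U$ of at most $r$ other nodes is unavailable. The newcomer contacts $d$ helpers outside $U\cup\{F\}$. We always assume $1\leq k\leq n-1$ and $1\leq d\leq n-1-r$.

{\bf Parameters $\alpha$, $\beta$, and $\mathcal M$:} Each node stores $\alpha>0$, each helper sends $\beta>0$, and the file size is $\mathcal M$. We write
\[
N=n-r,\qquad \lambda=\min(\alpha,\beta),\qquad \mu=\min(\alpha,d\beta).
\]
Thus a newcomer has at least $N-1\geq d$ candidate helpers, and $\lambda\leq\mu\leq d\lambda$.

\subsection{The Three Classes of Schemes}

A {\bf DHS} scheme chooses the helpers as a function of all past and present pairs $(F,U)$. An {\bf SHS} scheme uses a function $D(F,U)$ of the present pair only. Under {\bf BHS}, every choice of helpers must be tolerated.

\subsection{Relation to Existing Works}

For $r=0$, the parameters for which BHS is optimal were found in \cite{AW0}. Also for $r=0$, Hollmann \cite{Hollmann} proved that $\mathcal M\leq\frac{d}{d+1}n\alpha$ when $\alpha=\beta$, and that $\mathcal M\leq\frac d2n\beta$ when $\alpha=d\beta$. For $r>0$ the closest work is \cite{AW}, to whose arXiv version our citations refer. Our scheme in Section~\ref{sec:indiff} is a dynamic form of the family schemes of \cite{AW0,AW}. Like the clique-avoiding scheme of \cite{AW}, it works by excluding cliques.

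The rules of an SHS scheme form a \emph{spanoid} in the sense of Dvir, Gopi, Gu, and Wigderson \cite{DGGW}. Building on the Katz--Trevisan bound \cite{KT}, they showed that the largest rank of a spanoid with linearly many disjoint $d$-element rules per point is $n^{1-1/(d-1)}$, up to logarithmic factors. When $r$ and $N$ are both linear in $n$, the SHS half of Proposition~\ref{prop:order} is essentially their theorem translated to storage. Lemma~\ref{lem:random} and Case~1 of Section~\ref{sec:shs-conv} adapt their random construction and their contraction argument. The separation comes from showing that DHS is not subject to this bound.

Codes with sequential recovery \cite{BKK,SY} also handle several missing nodes. There the system chooses which missing node to repair first, whereas here it must repair $F$ and cannot touch $U$. The exchange argument in Lemma~\ref{lem:hall} is a variant of the minimal repair graph argument of Song and Yuen \cite{SY}. The construction in Section~\ref{sec:ach} uses expansion in the manner of expander codes \cite{SS}.

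\section{Information Flow Graphs and Graph-Based Tools}\label{sec:ifg}

\subsection{Cuts}

A \emph{version} is an initial node or a newcomer. It is \emph{active} until it fails. Versions are ordered by age, with ties among the initial ones broken arbitrarily. We write $D(v)$ for the set of versions that helped a newcomer $v$.

In the information flow graph (IFG) \cite{Dimakis}, a version $v$ is an edge $v_{\mathrm{in}}\to v_{\mathrm{out}}$ of capacity $\alpha$. Each $u\in D(v)$ gives an edge $u_{\mathrm{out}}\to v_{\mathrm{in}}$ of capacity $\beta$. Edges of infinite capacity join the source to the initial versions, and join any $k$ active versions to a data collector.

Let $C_A$ be the smallest source--collector cut over all histories under a scheme $A$. No code using $A$ protects a file larger than $C_A$. Conversely, for integer $\alpha$ and $\beta$, a linear code over a fixed finite field attains $C_A$ (Appendix~\ref{app:codes}). Let $\CD$ and $\CS$ be the maxima of $C_A$ over DHS and SHS schemes. The smallest cut over all helper choices is \cite{Dimakis}
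\begin{equation}\label{eq:bhs}
\CB=\sum_{i=0}^{k-1}\min\big((d-i)^+\beta,\alpha\big).
\end{equation}

Let $Y$ be a set of versions. The \emph{cost} of $v\in Y$ is $\alpha$ if $v$ is initial, and $\min(\alpha,\beta|D(v)\setminus Y|)$ otherwise. Let $\cost(Y)$ be the sum of these costs.

\begin{lemma}\label{lem:cut}
$C_A$ is the minimum of $\cost(Y)$ over all histories and all sets $Y$ that contain at least $k$ active versions. Also, $\cost(Y\cup Y')\leq\cost(Y)+\cost(Y')$.
\end{lemma}
\begin{IEEEproof}
For a finite cut, let $Y$ consist of the versions $v$ with $v_{\mathrm{out}}$ on the collector side. It contains the $k$ versions read by the collector. Given $Y$, put $v_{\mathrm{in}}$ on the source side for $v\notin Y$, which is free. For $v\in Y$, the better placement of $v_{\mathrm{in}}$ contributes exactly the cost of $v$. The last claim holds because the cost of $v$ cannot increase when $Y$ grows.
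\end{IEEEproof}

Note that $Y$ may contain inactive versions. Every converse below begins by failing each node once, after which $\cost(\{v\})=\mu$ for every active $v$. In particular,
\begin{equation}\label{eq:trivial}
\lambda\leq\CB\leq\CS\leq\CD\leq k\mu.
\end{equation}

We will also use the following failure pattern. To \emph{flush} a set $Z$ of at most $r+1$ active versions, fail its members one at a time, keeping those that have not yet failed unavailable. No member of $Z$ serves as a helper during a flush.

\subsection{Templates}

\begin{definition}
A \emph{template} is a finite set $R$ of \emph{roles}, together with a family of $d$-subsets of $R\setminus\{x\}$ for each role $x$, called the \emph{rules} of $x$. A scheme \emph{follows} the template if it gives a role to every version so that active versions have distinct roles, and the roles of the helpers of each newcomer form a rule of its role.
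\end{definition}

An SHS scheme follows \emph{its own template}, in which $R=[n]$ and the rules of $x$ are the sets $D(x,U)$.

Call a template with $|R|\geq n$ \emph{live} if, whenever $U\subseteq P\subseteq R$, $|P|=n-1$, and $|U|\leq r$, some role outside $P$ has a rule inside $P\setminus U$. A live template is followed by a DHS scheme. Indeed, start with any $n$ distinct roles. At each repair, let $P$ and $U$ be the roles of the surviving and of the unavailable nodes, and give the newcomer a role and a rule as above.

The \emph{closure} $\cl(S)$ of $S\subseteq R$ is obtained by repeatedly adding a role that has a rule inside the current set. Put
\[
\rho_k=\min\{|S|:|\cl(S)|\geq k\}.
\]

\begin{lemma}\label{lem:rank}
If $A$ follows a template, then $C_A\geq\lambda\rho_k$. For an SHS scheme and its own template, also $C_A\leq\mu\rho_k$.
\end{lemma}
\begin{IEEEproof}
Let $Y$ be as in Lemma~\ref{lem:cut}. At least $k$ roles occur in $Y$. Represent each such role $x$ by the oldest version $v_x\in Y$ having that role, and order the roles by the ages of their representatives. Then
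\begin{equation}\label{eq:order}
u\in D(v_x)\cap Y\ \Longrightarrow\ \text{the role of $u$ precedes $x$}.
\end{equation}
Let $S$ be the set of roles whose representatives have positive cost, so that $\cost(Y)\geq\lambda|S|$. By \eqref{eq:order}, every other role occurring in $Y$ has a rule made of earlier roles. Hence $|\cl(S)|\geq k$.

For the second claim, let $S$ attain $\rho_k$. Fail the nodes of $\cl(S)\setminus S$ in the order in which they enter the closure, each with a set $U$ that triggers the relevant rule. The active versions of $\cl(S)$ then have total cost at most $\mu|S|$.
\end{IEEEproof}

\section{The Main Results}\label{sec:main}

We address three questions. Question~1: For which parameters is helper selection useful? Question~2: How much is lost by making it stationary? Question~3: What are the minimum storage and the minimum bandwidth?

Following \cite{AW}, call $(n,k,d,r)$ \emph{indifferent to helper selection} if $\CD=\CB$ for all $(\alpha,\beta)$.

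\begin{proposition}\label{prop:indiff}
A value $(n,k,d,r)$ is indifferent to helper selection if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $k\leq\left\lceil\frac{n-r}{n-d-r}\right\rceil$;
\item[(ii)] $d=n-1-r$;
\item[(iii)] $d=1$ and $k\leq\left\lceil\frac{n}{\lfloor n/(r+2)\rfloor}\right\rceil$.
\end{enumerate}
\end{proposition}

The sufficiency of (i) is \cite[Proposition~3]{AW}. The four values excluded in \cite[Corollary~1]{AW} are $(7,3,3,1)$, $(9,3,4,1)$, $(7,4,4,1)$, and $(11,3,5,1)$. None satisfies (i)--(iii), so helper selection is useful for all four.

For Question~2, let $d\geq2$ and define, for $t\geq1$,
\[
\Phi(t)=\min\left(k,\ 1+\frac{n-r}{t^{1/(d-1)}}\right).
\]

\begin{proposition}\label{prop:order}
For every $d\geq2$ there is a constant $c_d$ such that, for all $n,k,r,\alpha,\beta$, the inequalities
\begin{equation}\label{eq:main}
\frac{\lambda\,\Phi(t)}{c_d\log_2(2t)}\leq C\leq c_d\,\lambda\,\Phi(t)\log_2(2t)
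\end{equation}
hold both for $(C,t)=(\CS,\,r+1)$ and for $(C,t)=\big(\CD,\,\frac{n}{n-r}\big)$.
\end{proposition}

\begin{corollary}\label{cor:gap}
Fix $d\geq2$ and let $r\geq2$. For all $n,k,\alpha,\beta$,
\[
\CD/\CS=O\big(r^{1/(d-1)}\log r\big).
\]
If $n\geq2r$ and $k\geq n/2$, then $\CD=\Theta(\lambda n)$ and
\[
\CD/\CS=\Omega\big(r^{1/(d-1)}/\log r\big).
\]
\end{corollary}

For example, take $d=2$, $k=r=n/2$, and $\alpha=\beta=1$. Then DHS protects $\Theta(n)$ packets, while SHS protects $O(\log n)$. An exact-repair code can always be run with stationary helpers \cite[Section~V-D]{AW}, so the gap between functional and exact repair is at least as large.

The next proposition answers Question~3 for large networks.

\begin{proposition}\label{prop:extreme}
Fix $d\geq2$, and let $n\to\infty$ with $k/n\to1$, $r/n\to0$, and $r/\log n\to\infty$. Then
\begin{align}
\CD&=\Big(\frac{d-1}{d+2}+o(1)\Big)n\alpha&&\text{if }\beta\geq\alpha,\label{eq:msr}\\
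\CD&=\Big(\frac{d(d-1)}{2d+1}+o(1)\Big)n\beta&&\text{if }\alpha\geq d\beta.\label{eq:mbr}
\end{align}
The lower bounds hold without the assumption $r/\log n\to\infty$.
\end{proposition}

Thus the best schemes have $\alpha_{\mathrm{MSR}}\sim\frac{d+2}{d-1}\frac{\mathcal M}{n}$ and $d\beta_{\mathrm{MBR}}\sim\frac{2d+1}{d-1}\frac{\mathcal M}{n}$. In the same regime, $\CS=o(\lambda n)$.

Finally, say that $(n,k,d,r)$ \emph{requires DHS} if it is not indifferent and yet $\CS=\CB$ for all $(\alpha,\beta)$. This is the property proved in \cite{AW} for $(5,3,2,1)$ and $(5,4,2,1)$.

\begin{proposition}\label{prop:need}
\begin{enumerate}
\item[(a)] If $r=0$, then $\CS=\CD$ whenever $\beta\geq\alpha$ or $\alpha\geq d\beta$.
\item[(b)] For every $r\geq1$, the value $(r+4,3,2,r)$ requires DHS.
\item[(c)] For all $k\geq3$, $d\geq2$, and $N\geq2d$, the value $(N+r,k,d,r)$ requires DHS once $r$ is large enough. No value with $k\leq2$ or $d=1$ requires DHS.
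\end{enumerate}
\end{proposition}

\section{When Is Helper Selection Useful?}\label{sec:indiff}

This section proves Proposition~\ref{prop:indiff}.

\subsection{The Values For Which BHS Is Optimal}

Condition (i) implies indifference by \cite[Proposition~3]{AW}. Under (ii), any $d$ survivors can be forced to be the helpers, by making the other $r$ unavailable. Every scheme therefore generates every IFG.

Assume (iii), so that $\CB=\lambda$. After failing each node once, give the $n$ active versions distinct colors. Let each later newcomer inherit the color of its helper. Whenever a color has between $1$ and $r+1$ active versions, flush them. This removes the color and creates no new one, so the process ends.

At the end, each remaining color has at least $r+2$ active versions. There are thus at most $\lfloor n/(r+2)\rfloor$ colors, and one of them has at least $k$ active versions. Among all versions of that color, active or not, only the oldest has positive cost. Hence $C_A\leq\lambda$ for every $A$.

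\subsection{The Achievability Proof}

Suppose that none of (i)--(iii) holds.

\emph{Case 1: $d=1$.} Split the nodes as evenly as possible into $\lfloor n/(r+2)\rfloor$ groups. Each group has at least $r+2$ and fewer than $k$ nodes. Repair each node from the first available survivor in its own group. This is an SHS scheme. Any set $Y$ in Lemma~\ref{lem:cut} meets two groups, and its oldest version in each of them costs at least $\lambda$. So $C_A\geq2\lambda>\CB$.

\emph{Case 2: $d\geq2$.} Since (ii) fails, $N-d\geq2$. Therefore
\[
q:=\left\lceil\frac{N}{N-d}\right\rceil\leq1+\left\lceil\frac d2\right\rceil\leq d.
\]
Since (i) fails, $q+1\leq\min(k,d+1)$.

Color the initial versions arbitrarily with $q$ colors. At a repair, consider $N-1$ available survivors. As $N-1<q(N-d)$, some color occurs at most $N-d-1$ times among them. Give this color to the newcomer, and choose $d$ helpers of other colors. No version ever has a helper of its own color.

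Let $\alpha=d\beta$, and let $v_1,v_2,\dots$ be the members of $Y$, oldest first. The version $v_i$ has at most $i-1$ helpers in $Y$, so it costs at least $(d-i+1)^+\beta$. Two versions $v_i,v_j$ with $i<j\leq q+1$ share a color. Then $v_j$ has at most $j-2$ helpers in $Y$ and costs at least $(d-j+2)\beta$. Since $j\leq\min(k,d+1)$, comparison with \eqref{eq:bhs} gives $C_A\geq\CB+\beta$. This proves Proposition~\ref{prop:indiff}.

\section{The Cost of Stationary Helper Selection}\label{sec:order}

This section proves Proposition~\ref{prop:order} and Corollary~\ref{cor:gap}. Here $d\geq2$, and all implied constants depend only on $d$.

\subsection{The Achievability Proofs}

\begin{lemma}\label{lem:random}
Consider a random template on $L\geq k$ roles in which different roles receive their rule families independently. Suppose that, for all $x\in Q\subseteq R$, the role $x$ has a rule inside $Q$ with probability at most $p|Q|^d$. Put
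\[
u_0=(32eLp)^{-1/(d-1)},\qquad\Lambda=\log_2(2eL/u_0),
\]
and assume $u_0\leq L$. Then $\rho_k\geq\min(k,\lfloor u_0\rfloor)/\Lambda$ with probability at least $1/2$.
\end{lemma}
\begin{IEEEproof}
We may assume that $u=\min(k,\lfloor u_0\rfloor)$ is positive. Put $j=\lfloor u/\Lambda\rfloor\leq u/2$ and $\theta=u/u_0\leq1$. If $\rho_k\leq j$, stop a closure process when it reaches $u$ roles. This gives a $u$-set $Q$ in which at least $u-j$ roles have a rule inside $Q$. The probability that such a set exists is at most
\begin{align*}
\Big(\frac{2eL}{u}\Big)^{u}(pu^d)^{u-j}
&=\Big(\frac{\theta^{d-1}}{16}\Big)^{u-j}\Big(\frac{2^\Lambda}{\theta}\Big)^{j}\\
&\leq16^{-u/2}\,2^{u}\leq\tfrac12.
\end{align*}
Otherwise $\rho_k\geq j+1>u/\Lambda$.
\end{IEEEproof}

For each class of schemes we will arrange that
\begin{equation}\label{eq:target}
u_0=\Theta\big(Nt^{-1/(d-1)}\big),\quad u_0\leq N,\quad\Lambda=O(\log 2t).
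\end{equation}
The lower bound in \eqref{eq:main} then follows from Lemma~\ref{lem:rank} if $u_0\geq1$, and from \eqref{eq:trivial} if $u_0<1$.

{\bf DHS:} Take $L=2n$ and $p=4/\binom{N-1}{d}=\Theta(N^{-d})$. Include every possible rule of every role independently with probability $\min(1,p)$. There are at most $3^{2n}$ pairs $(P,U)$ in the definition of a live template. For each pair, there are $n+1$ roles outside $P$, and the probability that none has a rule inside $P\setminus U$ is at most $e^{-4(n+1)}$. So the template is live with probability greater than $1/2$. Some live template therefore satisfies the conclusion of Lemma~\ref{lem:random}, and \eqref{eq:target} holds with $t=n/N$.

{\bf SHS:} We first find a family $\mathcal T$ of $d$-subsets of an $(n-1)$-set such that every $(N-1)$-subset contains a member, and
\[
|\mathcal T|=O\big((r+1)(n/N)^{d-1}\big).
\]
If $d(r+1)\leq n-1$, take $r+1$ disjoint sets. Otherwise $r+1\geq n/d$, and we use the standard Tur\'an construction. Split the set evenly into $\lfloor(N-2)/(d-1)\rfloor=\Theta(N)$ parts, and take all $d$-subsets of each part. Any $N-1$ points include $d$ from one part, and $|\mathcal T|=O(n^d/N^{d-1})$, as required.

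For each $x\in[n]$ independently, let the rules of $x$ be the image of $\mathcal T$ under a uniformly random bijection onto $[n]\setminus\{x\}$. Let $D(x,U)$ be any rule of $x$ that avoids $U$. The probability that $x\in Q$ has a rule inside $Q$ is at most $|\mathcal T|(|Q|/n)^d$. So Lemma~\ref{lem:random} applies with $L=n$ and $p=c(r+1)/(nN^{d-1})$, for a constant $c\geq1$. Since $n/N\leq r+1$, we obtain \eqref{eq:target} with $t=r+1$.

\subsection{The Converse for DHS}

Say that the network is in \emph{state} $(K,B)$ if some $N-1$ active versions are covered by at most $K$ sets of versions, each of cost at most $B$. In a \emph{round}, we fail the other $r+1$ nodes one at a time, each time making the other $r$ of them unavailable. All helpers then come from the $N-1$ covered versions.

In state $(1,B)$, the newcomers of a round can be added to the covering set at no cost. That set then contains all $n$ active versions, so $C_A\leq B$. In particular,
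\begin{equation}\label{eq:N}
\CD\leq(N-1)\mu.
\end{equation}

Put $\xi=(r+1)/(N-1)$ and $\kappa=(\xi/2)^{1/(d-1)}$. With $t=n/N$ we have $t-1\leq\xi\leq2t$. If $\kappa<2$, then $t=O(1)$ and $\Phi(t)=\Omega(k)$, so \eqref{eq:trivial} suffices. Assume $\kappa\geq2$, so that $\kappa=\Theta(t^{1/(d-1)})$.

Play a round from state $(K,B)$. Give each newcomer a \emph{type}, namely a list of $d$ covering sets that contain its $d$ helpers. By Lemma~\ref{lem:cut}, these $d$ sets together with all newcomers of that type have cost at most $dB$. There are at most $K^d$ types. The $\lceil K^d/\xi\rceil$ most frequent ones account for at least $(r+1)/\xi=N-1$ newcomers. We have thus reached state $(\lceil K^d/\xi\rceil,dB)$.

Start with $K_0=\lfloor\kappa/2\rfloor$ and $B_0=\lceil(N-1)/K_0\rceil\mu$, and put $K_{i+1}=\lceil K_i^d/\xi\rceil$. Either $K_{i+1}=1$, or
\[
K_{i+1}\leq2K_i^d/\xi=\kappa(K_i/\kappa)^d.
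\]
So $K_i\leq\kappa2^{-d^i}$ until the value $1$ is reached, and the first $i$ with $K_i=1$ satisfies $d^i\leq d\log_2\kappa$. Hence
\[
C_A\leq d^iB_0\leq d\,(1+4N/\kappa)\,\mu\log_2\kappa.
\]
Together with \eqref{eq:trivial}, this is the upper bound for DHS.

\subsection{The Converse for SHS}\label{sec:shs-conv}

Let $t=r+1$, and consider an SHS scheme with its own template. By Lemma~\ref{lem:rank} and \eqref{eq:trivial}, it suffices to find a set with closure $[n]$ and with size
\begin{equation}\label{eq:seed}
O\big((1+Nt^{-1/(d-1)})\log2t\big).
\end{equation}
We build up a set $S$, initially empty. Say that $y$ \emph{leads} $x$ if $x\in\cl(S\cup\{y\})$. This relation is transitive and persists as $S$ grows. Put $w=(d+1)N$.

\emph{Case 1: $n<8w$.} Every node has $h=\lfloor r/d\rfloor+1$ disjoint rules, found by repeatedly making the previous rules unavailable. If $h=1$, the set $[n]$ itself satisfies \eqref{eq:seed}. Otherwise put $p=(2/h)^{1/(d-1)}$.

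We maintain a partition of $[n]$ into $K$ clusters, each having a member, its leader, that leads the whole cluster. Initially the clusters are singletons. In each step, add every node to $S$ independently with probability $p$.

At least $K-2n/h$ clusters have size at most $h/2$. The leader of such a cluster has at least $h/2$ disjoint rules that avoid the cluster. Before sampling, mark one node in each of these rules. With probability at least $1-(1-2/h)^{h/2}\geq1/2$, all unmarked nodes of some such rule are sampled. The cluster is then led by the leader of the cluster containing the marked node, and we draw one arrow to that cluster.

Each cluster has at most one outgoing arrow, and there are no loops. Deleting one arrow from each cycle keeps at least half of the arrows and leaves a rooted forest. Merge each tree under the leader of its root. Conditional on the past, the new number $K'$ of clusters satisfies
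\[
\mathbb E[K']-2n/h\leq\tfrac34(K-2n/h).
\]
After $\lceil4\ln h\rceil$ steps, the expected number of clusters is at most $3n/h$. The set consisting of $S$ and the leaders has closure $[n]$. Its expected size is at most $\lceil4\ln h\rceil pn+3n/h$, which satisfies \eqref{eq:seed}.

\emph{Case 2: $n\geq8w$.} We maintain a set $W$ of $w$ nodes and at most $K$ leaders, such that each member of $W$ is led by some leader. Initially $W$ is arbitrary, and its members are the leaders.

Any $N-1$ nodes other than $x$ contain a rule of $x$. Hence each $x\notin W$ has $N$ disjoint rules inside $W$. Mark one node in each. Let $S'$ be a uniformly random subset of $W$ of size
\[
s=\min\Big(w,\ d+\Big\lceil w\big(8(d+1)/n\big)^{1/(d-1)}\Big\rceil\Big).
\]
A given $(d-1)$-subset of $W$ lies in $S'$ with probability $\pi\geq8(d+1)/n$. Two disjoint such subsets both lie in $S'$ with probability at most $\pi^2$. By the second moment inequality, the probability that $S'$ contains all unmarked nodes of some rule of $x$ is at least
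\[
\frac{(N\pi)^2}{N\pi+(N\pi)^2}\geq\frac{8w/n}{1+8w/n}\geq\frac{4w}{n}.
\]
Since $n-w\geq n/2$, some choice of $S'$ succeeds for at least $2w$ nodes $x$. Add it to $S$. Each of these nodes is now led by a leader. Some $\lceil K/2\rceil$ leaders account for $w$ of them, and these $w$ nodes become the new $W$.

After $\lceil\log_2w\rceil$ steps one leader remains. It leads all of $W$, and hence all of $[n]$. We have found a set of size at most $1+s\lceil\log_2w\rceil$ with closure $[n]$. Since $w\leq t\leq n$, this satisfies \eqref{eq:seed}. Proposition~\ref{prop:order} is proved.

\begin{IEEEproof}[Proof of Corollary~\ref{cor:gap}]
By \eqref{eq:trivial} and \eqref{eq:N}, $\CD\leq\mu\min(k,N)$. Also $\Phi(r+1)\geq\min(k,N)(r+1)^{-1/(d-1)}$, which gives the first claim. If $n\geq2r$ and $k\geq n/2$, then $n/N\leq2$, $\Phi(n/N)=\Theta(n)$, and $\Phi(r+1)=O(nr^{-1/(d-1)})$. This gives the second.
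\end{IEEEproof}

\section{The Minimum Storage and the Minimum Bandwidth}\label{sec:extreme}

We treat the two cases of Proposition~\ref{prop:extreme} together, by setting
\[
(a,b,\omega)=\begin{cases}(1,\,d+1,\,\alpha)&\text{if }\beta\geq\alpha,\\ (d,\,2,\,\beta)&\text{if }\alpha\geq d\beta.\end{cases}
\]
In both cases $a(b-1)=d$. Put
\[
\gamma=\frac{a(a+2)}{ab+1}=\frac{a(a+2)}{d+a+1}\leq a.
\]
Then \eqref{eq:msr} and \eqref{eq:mbr} both say that $\CD=(a-\gamma+o(1))n\omega$.

\subsection{Reduction to Hypergraphs}

Split the helpers of a newcomer $v$ into $a$ groups of size $b-1$, and add $v$ to each group. We call the resulting $b$-sets the \emph{links} created by $v$. The cost of $v$ in $Y$ is $\omega$ times the number of these links that are not contained in $Y$. An initial version costs $\alpha\geq a\omega$.

A link is \emph{intact} if all its members are active. If $Y$ consists of active, non-initial versions and contains $m(Y)$ links, then
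\begin{equation}\label{eq:links}
\cost(Y)=\omega\big(a|Y|-m(Y)\big).
\end{equation}

\begin{lemma}\label{lem:hall}
Every scheme has a history after which no initial version is active, and every set $Z$ of at most $r+1$ active versions meets at least $a|Z|$ intact links.
\end{lemma}
\begin{IEEEproof}
There are never more than $an$ intact links. Among the histories in which every node has failed, choose one that ends with the most. Flushing $Z$ destroys only the intact links that meet $Z$, and it creates $a|Z|$ intact links. The claim follows from maximality.
\end{IEEEproof}

A $b$-uniform hypergraph $H$ without repeated edges defines a template. Its roles are the vertices. A rule of $x$ is the union of $a$ distinct edges through $x$, with $x$ removed. This set has $d$ elements, because $a=1$ or $b=2$. Let $m_H(Q)$ be the number of edges inside $Q$.

\begin{lemma}\label{lem:hyper}
If $A$ follows the template of $H$, then
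\[
C_A\geq\omega\Big(ak-\max_{|Q|=k}m_H(Q)\Big).
\]
\end{lemma}
\begin{IEEEproof}
Order the roles occurring in $Y$ as in Lemma~\ref{lem:rank}, and let $Q$ be the first $k$ of them. Let $x\in Q$. By \eqref{eq:order}, a link created by $v_x$ and contained in $Y$ corresponds to an edge inside $Q$ whose last role is $x$. No edge arises twice in this way. So these $k$ representatives cost at least $\omega(ak-m_H(Q))$ in total.
\end{IEEEproof}

\subsection{The Converse Proof}

We need a Moore-type bound. Bounds of this kind are known (see, e.g., \cite{MOP}), and we include a short proof.

\begin{lemma}\label{lem:moore}
Let $\sigma\geq1$ be an integer. Suppose that a graph on $V$ vertices has no subgraph on at most $4\sigma+1$ vertices with more edges than vertices. Then it has at most $V^{1+1/\sigma}$ edges.
\end{lemma}
\begin{IEEEproof}
Let $B_i$ be the ball of radius $i$ about a vertex. For $i\leq\sigma$, it spans at most $|B_i|$ edges. Otherwise, two edges outside a breadth-first tree, together with the tree paths to their endpoints, would form a forbidden subgraph. Some $i<\sigma$ has $|B_{i+1}|\leq V^{1/\sigma}|B_i|$. Deleting $B_i$ thus removes at most $V^{1/\sigma}|B_i|$ edges. Repeat in the remaining graph.
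\end{IEEEproof}

Consider the hypergraph of intact links given by Lemma~\ref{lem:hall}. It has $n$ vertices and $m\leq an$ links. By \eqref{eq:links}, $C_A\leq\omega(an-m)$. So it suffices to prove that $m\geq(\gamma-o(1))n$.

Fix $\varepsilon>0$ and put $\Delta=\lceil ab/\varepsilon\rceil$. Call a vertex \emph{light} if its degree in this original hypergraph is at most $\Delta$. All but at most $\varepsilon n$ vertices are light. Let $\mathcal P(\ell)$ be the property that every set $Z$ of at most $\ell$ light vertices meets at least $a|Z|$ links. Initially $\mathcal P(r+1)$ holds.

{\bf Step 1: Removing vertices of degree $a$.} Suppose that $\mathcal P(\ell)$ holds with $\ell\geq2$. Let $T$ be the set of light vertices whose current degree is exactly $a$. No two of them share a link. Delete $T$ and the $a|T|$ links that meet it.

The remaining hypergraph satisfies $\mathcal P(\ell/(\Delta+1))$. To see this, take a set $Z$ of at most $\ell/(\Delta+1)$ remaining light vertices. Let $T'$ consist of the members of $T$ that shared a link with $Z$, so that $|T'|\leq\Delta|Z|$. The set $Z\cup T'$ met at least $a|Z|+a|T'|$ links. Exactly $a|T'|$ of these were deleted, and the others meet $Z$.

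Repeat the deletion as long as $|T|\geq\varepsilon n$. This happens at most $1/\varepsilon$ times. For large $n$, we end with $n'$ vertices and
\begin{equation}\label{eq:peel}
m'=m-a(n-n')
\end{equation}
links, satisfying $\mathcal P(\ell)$ for $\ell=(r+1)(\Delta+1)^{-1/\varepsilon}$. All but at most $2\varepsilon n$ of the remaining vertices are light and have degree at least $a+1$. Let $W$ be the set of light vertices of degree exactly $a+1$. Counting incidences gives
\begin{equation}\label{eq:degrees}
bm'\geq(a+2)(n'-2\varepsilon n)-|W|.
\end{equation}

{\bf Step 2: Bounding $|W|$.} The bipartite incidence graph between $W$ and the remaining links has $|W|+m'\leq(a+1)n$ vertices and $(a+1)|W|$ edges. Consider a subgraph on a set $Z\subseteq W$, with $|Z|\leq\ell$, and a set $J$ of links. At least $a|Z|-|J|$ links outside $J$ meet $Z$. So the number of edges of the subgraph is at most
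\[
(a+1)|Z|-(a|Z|-|J|)=|Z|+|J|.
\]
Apply Lemma~\ref{lem:moore} with $\sigma=\lfloor(\ell-1)/4\rfloor$. Since $\sigma/\log n\to\infty$, we get $(a+1)|W|\leq|W|+m'+o(n)$. That is, $a|W|\leq m'+o(n)$.

Substituting this in \eqref{eq:degrees} gives $m'\geq\gamma(n'-2\varepsilon n)-o(n)$. By \eqref{eq:peel} and $\gamma\leq a$, we conclude that $m\geq\gamma(1-2\varepsilon)n-o(n)$. Since $\varepsilon$ is arbitrary, the converse follows.

\subsection{The Achievability Proof: Description of the Scheme}\label{sec:ach}

The converse suggests using degrees $a+1$ and $a+2$, with the vertices of degree $a+1$ arranged in long paths. Fix $\varepsilon>0$ and a large integer $j$.

A \emph{block} has $j$ \emph{inner} roles $x_1,\dots,x_j$. For each $i<j$, it has one edge whose inner roles are $x_i$ and $x_{i+1}$. It has further edges with one inner role each, so that every inner role has degree $a+1$. There are $aj+1$ edges in all. Each edge must have $b$ members, so the number of places still to be filled is
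\[
f=b(aj+1)-(a+1)j=j(d-1)+b.
\]

Take $g$ blocks, where $a+2$ divides $g$, and $gf/(a+2)$ further roles, called \emph{hubs}. Join blocks to hubs by a simple bipartite graph $\Gamma$ in which blocks have degree $f$ and hubs have degree $a+2$. Fill the $f$ places of each block with its $f$ neighbors. This gives a $b$-uniform hypergraph $H$ without repeated edges, on $L=g(j+f/(a+2))$ roles. Its number of edges per role tends to $\gamma$ as $j\to\infty$. Fix $j$ so that $H$ has at most $(\gamma+\varepsilon)L$ edges.

By Appendix~\ref{app:sparse}, there is a $\delta>0$ such that, for all large $g$, we can choose $\Gamma$ with the following property:
\begin{equation}\label{eq:sparse}
\text{any $v\leq\delta g$ vertices of $\Gamma$ span at most $1.1v$ edges.}
\end{equation}
Fix a positive $\eta<\min\big(\varepsilon,\frac{\delta}{(a+3)(j+f)}\big)$, and take the least admissible $g$ with $L\geq(1+\eta)n$. About $\eta n$ roles are thus vacant at any time. Our scheme follows the template of $H$. We must show that this template is live.

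\subsection{The Achievability Proof: Analysis of the Scheme}

Given a set $E$ of roles, call an edge of $H$ \emph{crowded} if it contains at least two members of $E$. Call $x\in E$ \emph{free} if at least $a$ of its edges are not crowded. A free role has a rule disjoint from $E$.

\begin{lemma}\label{lem:free}
If $|E|\leq\delta g/(a+3)$, then at least $|E|/(j(4f+13))$ members of $E$ are free.
\end{lemma}
\begin{IEEEproof}
Let $\varphi$ be the number of free roles, and let $E_h$ be the set of hubs in $E$. Let $J$ be the set of blocks adjacent to at least two hubs of $E$. A member of $E$ that is not free lies in at least two crowded edges if it is inner, and in at least three if it is a hub.

Consider a block with no free inner role. We claim that it belongs to $J$ if it has a crowded edge or an inner role in $E$. There are three cases.
\begin{itemize}
\item It has no inner role in $E$. Then a crowded edge contains two hubs of $E$.
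\item It has exactly one. That role lies in two crowded edges, and each of them contains a hub of $E$.
\item It has at least two. The first of them along the path shares at most one edge with the others. It therefore lies in a crowded edge in which it is the only inner role from $E$. The same holds for the last. These two edges are distinct, and each contains a hub of $E$.
\end{itemize}
A hub occurs at most once in a block, so the claim follows.

Let $z$ be the number of edges of $\Gamma$ between $J$ and $E_h$. At most $\varphi$ blocks have a free inner role, and they contain at most $f\varphi$ places. By the claim,
\[
z\geq2|J|,\qquad z\geq3(|E_h|-\varphi)-f\varphi.
\]
Three times the first inequality plus twice the second gives
\[
5z\geq6(|J|+|E_h|)-2(f+3)\varphi.
\]
Since $|J|+|E_h|\leq(a+3)|E|\leq\delta g$, property \eqref{eq:sparse} gives $5z\leq5.5(|J|+|E_h|)$. Hence $|J|+|E_h|\leq4(f+3)\varphi$. By the claim again, $E$ has at most $j(|J|+\varphi)$ inner roles. Therefore $|E|\leq j(4f+13)\varphi$.
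\end{IEEEproof}

Let $P$ and $U$ be as in the definition of a live template, and put $E=(R\setminus P)\cup U$. Then $\eta n\leq|E|\leq\eta n+o(n)$. Since $g\geq n/(j+f)$, the choice of $\eta$ makes Lemma~\ref{lem:free} applicable for large $n$. It gives a number of free roles that is linear in $n$, and hence greater than $r$.

Some free role thus lies outside $U$. It is vacant and has a rule inside $R\setminus E=P\setminus U$. So the template is live, and Lemma~\ref{lem:hyper} gives
\[
\CD\geq\omega\big(ak-(\gamma+\varepsilon)L\big).
\]
Here $k=n-o(n)$, and $L\leq(1+\varepsilon)n$ for large $n$. Letting $\varepsilon\to0$ completes the proof of Proposition~\ref{prop:extreme}.

For \eqref{eq:msr}, the binary field is enough. Use the edges of $H$ as the parity checks of a binary code, which has dimension at least $(1-\gamma-\varepsilon)L$. The node with role $x$ stores coordinate $x$, and a newcomer stores the sum of the $d$ packets that it receives. A collector misses $L-k=\eta n+o(n)$ coordinates. By Lemma~\ref{lem:free}, it can recover them one at a time.

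\subsection{Proof of Proposition~\ref{prop:need}}

(a) Apply Lemma~\ref{lem:hall} to an optimal DHS scheme, and let $H$ be the hypergraph of intact links. Every vertex has degree at least $a$, and so has a rule. Fixing one rule for each node gives an SHS scheme for $r=0$. By Lemma~\ref{lem:hyper} and \eqref{eq:links}, its smallest cut is at least the least cost of $k$ active versions in the chosen DHS history. That cost is at least $\CD$.

(b) Keep $r-1$ fixed nodes unavailable throughout. On the other five nodes, an SHS scheme then acts as an SHS scheme for $(5,3,2,1)$. For that value, $\CS=\CB$ for all $(\alpha,\beta)$ by \cite[Proposition~1]{AW}. The same therefore holds for $(r+4,3,2,r)$, which is not indifferent by Proposition~\ref{prop:indiff}.

(c) The stated values are not indifferent, by Proposition~\ref{prop:indiff}. Fix an SHS scheme. Color each $N$-subset $X$ of $[n]$ by the positions that $D(\max X,[n]\setminus X)$ occupies in the increasing order of $X$. The number of colors does not depend on $r$. For large $r$, Ramsey's theorem gives a set of $(d+k)N$ nodes all of whose $N$-subsets have the same color. Let $z_i$ be its $(iN)$-th smallest element.

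Let $i>d$. Using the elements in the gaps, we can form an $N$-subset with maximum $z_i$ in which $z_{i-d},\dots,z_{i-1}$ occupy the positions given by the common color. These $d$ nodes can thus be forced to be the helpers of $z_i$. Fail $z_{d+1},\dots,z_{d+k}$ in order, with these helpers. The cost of the $k$ newcomers is exactly \eqref{eq:bhs}, so $\CS=\CB$.

Finally, every value with $k\leq2$ satisfies condition (i) of Proposition~\ref{prop:indiff}. For $d=1$, the scheme used in Section~\ref{sec:indiff} is stationary. This proves the last claim.

\section{Conclusion}\label{sec:conclusion}

We have characterized all $(n,k,d,r)$ for which helper selection is useful. We have also shown that stationary selection can lose a factor $r^{1/(d-1)+o(1)}$, and no more. For $k=n-o(n)$ and $\log n\ll r\ll n$, we have found the minimum storage and the minimum bandwidth asymptotically.

Three questions are not settled here. They are the exact logarithmic factors in Proposition~\ref{prop:order}, the sharp constant for $\beta<\alpha<d\beta$ in the regime of Proposition~\ref{prop:extreme}, and an exact criterion for SHS alone to outperform BHS.

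\appendices

\section{The Sparse Bipartite Graph}\label{app:sparse}

Match the $gf$ half-edges of the blocks to the $gf$ half-edges of the hubs uniformly at random. Since the degrees are fixed, the resulting graph is simple with probability bounded away from zero as $g\to\infty$ \cite{BBK}.

Put $\Delta_0=\max(f,a+2)$. A given set of $v\leq gf/\Delta_0$ vertices has at most $\Delta_0v$ half-edges on each side. It therefore spans more than $1.1v$ edges with probability at most $2^{\Delta_0v}(\Delta_0v/(gf))^{1.1v}$. There are at most $(2egf/v)^v$ sets of $v$ vertices. So \eqref{eq:sparse} fails with probability at most
\[
\sum_{1\leq v\leq\delta g}\big(c\,(v/g)^{0.1}\big)^v,
\]
where $c$ depends only on $a$ and $f$. Choose $\delta\leq f/\Delta_0$ with $c\delta^{0.1}\leq1/2$. The $v$-th term is then at most $2^{-v}$ and tends to zero for fixed $v$. Hence the sum tends to zero, and a simple graph with property \eqref{eq:sparse} exists for all large admissible $g$.

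\section{From Cuts to Codes}\label{app:codes}

Let $\alpha$, $\beta$, and $\mathcal M\leq C_A$ be positive integers, and put $\nu=\mathcal M+n\alpha+d\beta$. We show that a linear code using $A$ exists over any finite field with more than $2^\nu$ elements, for an unlimited number of repairs. For BHS, existence over a fixed field is due to Wu \cite{Wu}. The argument below is the linear representation method used by Gao and Shum \cite{GS}, and is included for completeness.

Form a directed graph on packets. The parents of an initially stored packet are the $\mathcal M$ file packets. The parents of a transmitted packet are the $\alpha$ packets of its sender. The parents of a packet stored by a newcomer are the $d\beta$ packets that it received.

Create the packets one at a time. Discard the file packets after initialization, stored packets when their node fails, and transmitted packets after the repair. At most $\nu$ packets are present at once. Call a set of $\mathcal M$ packets \emph{reachable} if it is joined to the file packets by $\mathcal M$ vertex-disjoint paths. We maintain the invariant that every reachable set of present packets is linearly independent.

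Suppose that a packet $u$ is being created. Let $X$ be a set of $\mathcal M-1$ present packets such that $X\cup\{u\}$ is reachable. The predecessor $y$ of $u$ on its path is a parent of $u$, and $X\cup\{y\}$ is reachable. So the span of $X$ meets the span of the parents of $u$ in a proper subspace of the latter. There are at most $2^\nu$ sets $X$, and the field is larger than that. We can therefore choose $u$ in the span of its parents and outside all these subspaces. This preserves the invariant and uses no knowledge of future failures.

For any collector, the IFG carries an integral flow of value $\mathcal M$. Assign distinct packets to the unit paths that share a storage edge or a repair edge. This gives a reachable set among the packets read by the collector, who therefore recovers the file.

\begin{thebibliography}{99}

\bibitem{AW} I.~Ahmad and C.-C. Wang, ``Locally repairable regenerating codes: Node unavailability and the insufficiency of stationary local repair,'' arXiv:1505.05124.

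\bibitem{AW0} I.~Ahmad and C.-C. Wang, ``When can helper node selection improve regenerating codes? Part~I: Graph-based analysis,'' arXiv:1604.08231.

\bibitem{BKK} S.~B. Balaji, G.~R. Kini, and P.~V. Kumar, ``A tight rate bound and matching construction for locally recoverable codes with sequential recovery from any number of multiple erasures,'' arXiv:1812.02502.

\bibitem{BBK} A.~B\'ek\'essy, P.~B\'ek\'essy, and J.~Koml\'os, ``Asymptotic enumeration of regular matrices,'' \emph{Studia Sci. Math. Hungar.}, vol.~7, pp.~343--353, 1972.

\bibitem{Dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{DGGW} Z.~Dvir, S.~Gopi, Y.~Gu, and A.~Wigderson, ``Spanoids -- an abstraction of spanning structures, and a barrier for LCCs,'' arXiv:1809.10372.

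\bibitem{GS} M.~Gao and K.~W. Shum, ``Access-optimal functional-repair regenerating codes,'' arXiv:2612.12948; see also arXiv:2601.09300.

\bibitem{Gopalan} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, pp.~6925--6934, 2012.

\bibitem{Hollmann} H.~D.~L. Hollmann, ``On the minimum storage overhead of distributed storage codes with a given repair locality,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{KT} J.~Katz and L.~Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in \emph{Proc. ACM STOC}, 2000.

\bibitem{MOP} S.~Mohanty, R.~O'Donnell, and P.~Paredes, ``Explicit near-Ramanujan graphs of every degree,'' in \emph{Proc. ACM STOC}, 2020.

\bibitem{SS} M.~Sipser and D.~A. Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~6, pp.~1710--1722, 1996.

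\bibitem{SY} W.~Song and C.~Yuen, ``Locally repairable codes with functional repair and multiple erasure tolerance,'' arXiv:1507.02796.

\bibitem{Wu} Y.~Wu, ``Existence and construction of capacity-achieving network codes for distributed storage,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~28, no.~2, pp.~277--288, 2010.

\end{thebibliography}

\end{document}
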